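\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Strongly Polynomial Algorithms for Weighted General Factors,\\
Almost Convex Degree Costs, and Valued Edge CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices, $m$ edges and real edge weights, in which every vertex has a set of allowed degrees with no gap longer than one. We find an optimum factor in $O(nm^2\log m)$ operations. The best previous bound was $O(mn^6\log W)$, for integer weights of magnitude at most $W$. Our bound holds more generally when each vertex pays a cost for its degree, provided the cost function never lies above its convex envelope at two consecutive integers. For allowed-degree sets we also obtain a strongly polynomial algorithm when edges have capacities written in binary. Finally we classify, as polynomial or NP-hard, every Boolean valued edge CSP with edge weights whose cost functions are symmetric or have arity at most three. All the algorithms rest on one theorem about optimum solutions of perturbed instances, which holds for arbitrary $\Delta$-matroid constraints.
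\end{abstract}

\section{Introduction}

General factors, introduced by Lov\'asz \cite{L}, include perfect matchings, $f$-factors, $(g,f)$-factors and parity factors. Each vertex $v$ of a graph has a set $B(v)$ of integers, and a \emph{general factor} is a set of edges in which every $v$ has its degree in $B(v)$. The existence problem is NP-complete if the sets may have gaps of length two \cite{L,C}. Cornu\'ejols \cite{C} solved it in polynomial time when every gap has length one. We assume this of the sets $B(v)$ throughout.

The weighted problem has been harder. Only intervals and parity intervals can be simulated by matching gadgets \cite{SZ}. Szab\'o \cite{Sz} treated sets whose gaps all have the same parity, and conjectured that the whole problem is polynomial. Dudycz and Paluch \cite{DP} gave a weakly polynomial algorithm. Kobayashi \cite{K} simplified their analysis and extended it to jump systems. Shao and \v{Z}ivn\'y \cite{SZ} asked for real weights and a strongly polynomial bound, and achieved this for intervals, parity intervals and the sets $\{p,p+1,p+3\}$ and $\{p,p+2,p+3\}$. Sets as small as $\{0,1,3,4\}$ are covered by neither \cite{Sz} nor \cite{SZ}. For rational weights one can remove the dependence on $W$ from \cite{DP} by the preprocessing of Frank and Tardos \cite{FT}, but this multiplies an already large bound by a large polynomial.

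\begin{center}
\begin{tabular}{|p{5.3cm}|l|l|p{3.2cm}|}\hline
Constraints & Weights & Time & Author\\ \hline
gaps of one parity & rational & strongly polynomial & Szab\'o \cite{Sz}\\ \hline
all sets $B(v)$ & integer & $O(mn^6\log W)$ & Dudycz, Paluch \cite{DP}\\ \hline
intervals, parity intervals, $\{p,p+1,p+3\}$, $\{p,p+2,p+3\}$ & real & $O(n^6)$ & Shao, \v{Z}ivn\'y \cite{SZ}\\ \hline
all sets $B(v)$, and all almost convex costs & real & $O(nm^2\log m)$ & this paper\\ \hline
\end{tabular}

\smallskip
{\bf Table 1:} Time bounds for weighted general factors.
\end{center}

We solve a broader problem, in which vertex $v$ pays $\varphi_v(k)$ for having degree $k$. We call $\varphi_v$ \emph{almost convex} if it meets its lower convex envelope at one or both of any two consecutive integers. Such a function is a convex function plus arbitrary penalties, finite or infinite, at isolated points. The sets $B(v)$ are the case of infinite penalties on a constant function. On simple graphs our bound is $O(n^5\log n)$, so it also improves the special case of \cite{SZ}. To our knowledge no polynomial algorithm was known for arbitrary finite penalties.

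Almost convexity is the right condition. General factors are the symmetric case of Boolean \emph{edge CSPs}, in which each variable occurs in at most two constraints \cite{F,KKR}. Shao and \v{Z}ivn\'y name the classification of weighted edge CSPs as an open goal, and settle it for symmetric relations of arity at most three. We settle it for symmetric cost functions of every arity, together with arbitrary cost functions of arity at most three. Apart from the languages that are tractable with unlimited occurrences, our algorithms cover every case that is not NP-hard. The ternary case includes the simplex matching problem of Anshelevich and Karagiozova \cite{AK}.

Our approach is related to that of Gabow and Sankowski \cite{GS}, who build on \cite{G12}. They study a weighted factor problem through the optimum solutions of its unit perturbations. Once ties are broken, two such solutions differ by a single alternating trail, and a table of their weights determines the optimum. Perturbed optima appear twice in our work, and the second time we follow \cite{GS} in tabulating their weights, though without determinants.

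First, we cut an edge into two halves and consider the optimum solution in which the halves disagree. This perturbed optimum is one step from the optimum that uses the edge and one step from the optimum that avoids it. An induction then bounds how far apart two neighboring optima can be (Theorem~\ref{thm:adj}). For general factors the bound implies the local optimality theorem of \cite{DP,K}, whose proofs analyze a decomposition into trails. Our proof needs no decomposition. It can be viewed as a weighted form of the composition theorem for $\Delta$-matroids \cite{BC}.

Second, the algorithm starts from a convex relaxation and restores the true cost at one vertex in each phase. A phase only has to tabulate the weights of the one-vertex perturbations of a single matching problem. Searching over nearby parity intervals goes back to \cite{C,DP}, and handling one vertex at a time is the plan of \cite{SZ}.

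The new results are:

$\bullet$ a bound on the distance between adjacent optima in any network of $\Delta$-convex functions (Theorem~\ref{thm:adj});

$\bullet$ an $O(nm^2\log m)$ algorithm for weighted general factors and almost convex degree costs (Theorem~\ref{thm:main});

$\bullet$ a reduction of capacitated general factors to $O(n^2)$ capacitated $b$-matching problems (Theorem~\ref{thm:cap});

$\bullet$ a dichotomy for valued edge CSPs with symmetric or ternary cost functions (Theorem~\ref{thm:dich}).

\paragraph*{Organization of the paper}
Sections~\ref{sec:def} and~\ref{sec:match} give definitions and the matching tools. Section~\ref{sec:adj} proves the theorem on adjacent optima. Section~\ref{sec:gf} treats general factors and Section~\ref{sec:csp} treats edge CSPs. Section~\ref{sec:end} lists open problems.

\section{Problem definitions}\label{sec:def}

Graphs may have loops and parallel edges, but no isolated vertices. For $F\subseteq E$, $d(v,F)$ is the degree of $v$ in $F$, with loops counted twice, and $d(v)=d(v,E)$. Time bounds count arithmetic operations and comparisons on reals. A cost function takes values in $\mathbb R\cup\{\infty\}$. Its \emph{domain} is the set where it is finite.

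We are given weights $w:E\to\mathbb R$ and, for each vertex, a cost function $\varphi_v$ on $\{0,\dots,d(v)\}$ with nonempty domain. The \emph{cost} of $F\subseteq E$ is
\[
w(F)+\sum_{v\in V}\varphi_v(d(v,F)).
\]
A \emph{factor} is a set of finite cost, and it is \emph{optimum} if its cost is minimum. To maximize weight, negate $w$.

The \emph{envelope} $\psi$ of $\varphi$ is the largest convex function with $\psi\le\varphi$. It is finite exactly from $\min\dom\varphi$ to $\max\dom\varphi$. An integer $k$ with $\psi(k)<\varphi(k)$ is a \emph{bump}. The two ends of the domain are not bumps, and $\psi$ is linear between consecutive non-bumps of its domain. The function $\varphi$ is \emph{almost convex} if no two bumps are consecutive integers. A set $B(v)$ is represented by the function that is $0$ on $B(v)$ and $\infty$ elsewhere.

Now let $f$ be a cost function on $\{0,1\}^H$. We identify vectors with subsets of $H$ and write $\oplus$ for symmetric difference. A \emph{tilt} of $f$ is a function $f(x)+c\cdot x$ with $c\in\mathbb R^H$. Two distinct points of $\dom f$ are \emph{adjacent} for $f$ if they are the only minimizers of some tilt. We call $f$ \emph{$\Delta$-convex} if adjacent points differ in at most two coordinates. Tilting $f$, or multiplying it by a positive number, does not change adjacency.

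For $\{0,\infty\}$-valued functions, $\Delta$-convexity says that the domain is a $\Delta$-matroid \cite{BGW}. For general values it is essentially the notion of valuated $\Delta$-matroid in \cite{CCLV}. No parity condition is imposed. Our proofs use only the definition above.

A \emph{network} consists of a set $H$ of \emph{half-edges} partitioned into \emph{nodes}, a cost function $f_C$ on $\{0,1\}^C$ for each node $C$, and a set $P$ of disjoint pairs of half-edges. The pairs are the \emph{edges}, and half-edges in no pair are \emph{free}. The network defines
\[
f_P(x)=\begin{cases}\sum_C f_C(x|_C)&\text{if $x_a=x_b$ for every $\{a,b\}\in P$,}\\ \infty&\text{otherwise.}\end{cases}
\]
A factor problem is a network without free half-edges in which $f_v$ is a tilt of $\varphi_v(|x|)$.

\section{Matching preliminaries}\label{sec:match}

We use the primal--dual algorithm of Edmonds \cite{E} for minimum cost perfect matching, as implemented by Gabow \cite{G18}. A \emph{state} of the algorithm is a matching together with blossoms and a feasible dual solution that satisfy complementary slackness. If the matching of a state is perfect, it has minimum cost. On a graph with $N$ vertices and $M$ edges, one \emph{search} takes $O(M+N\log N)$ time. It either produces a state with one more matched edge or reports that the matching has maximum cardinality.

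\begin{lemma}\label{lem:dyn}
Given a state whose matching has maximum cardinality, we can insert or delete a vertex, and then find a minimum cost perfect matching or report that there is none, using one search. The resulting state again has maximum cardinality. A deletion enlarges the stored graph by one vertex and one edge.
\end{lemma}
\begin{proof}
Vertex duals are unrestricted in sign. So a new vertex can be added unmatched, with a dual value that makes its edges feasible. The maximum cardinality grows by at most one, so one search restores it. To delete a vertex, insert a new vertex joined only to it by an edge of cost $0$.
\end{proof}

A \emph{gadget} for a function $f$ on $\{0,1\}^C$ is a graph with edge costs and a distinguished vertex $\pi_a$, called a \emph{port}, for each $a\in C$. We require that for every $x$, after the ports with $x_a=0$ are deleted, the minimum cost of a perfect matching is $f(x)$ minus a constant independent of $x$. The minimum is $\infty$ if there is no perfect matching. To tilt a gadget, add $c_a$ to the cost of each edge at $\pi_a$.

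Suppose every node of a network has a gadget. Join $\pi_a$ to $\pi_b$ for each $\{a,b\}\in P$. Join the ports of the free half-edges in a clique, and add one more vertex to this clique if the total number of vertices is odd. All these new edges cost $0$. Setting $x_a=1$ exactly when $\pi_a$ is matched inside its gadget, we see that a minimum cost perfect matching of this graph gives a minimizer of $f_P$.

\begin{lemma}\label{lem:gadget}
Let $R=\{\ell,\ell+2,\dots,r\}\subseteq\{0,\dots,d\}$. Let $g$ be finite on $R$, infinite elsewhere, and have nondecreasing increments $g(k+2)-g(k)$ along $R$. Then the function $g(|x|)$ of $d$ variables has a gadget of size $O(d)$.
\end{lemma}
\begin{proof}
A superconcentrator is an acyclic digraph with $d$ inputs and $d$ outputs in which any $j$ inputs are linked to any $j$ outputs by vertex-disjoint paths. Explicit ones of size $O(d)$ are known \cite{GG}. (They have been used to sparsify matching gadgets before \cite{DK}.)

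Replace each vertex $z$ of a superconcentrator by an edge $z^-z^+$, and each arc $(z,t)$ by an edge $z^+t^-$. Call this graph the \emph{core}. Join the $i$th port to $z^-$ for the $i$th input $z$. For $j=1,\dots,r$, add a vertex called \emph{slot} $j$ and join it to $z^+$ for the $j$th output $z$.

The core together with a set $A$ of ports and a set $S$ of slots has a perfect matching if and only if $|A|=|S|$. The condition is necessary because the graph is bipartite, with the ports on the side of the $z^+$ and the slots on the side of the $z^-$. For sufficiency, take disjoint paths between the corresponding inputs and outputs. Match the edges that come from their arcs, the edges to the ports and slots, and $z^-z^+$ for every $z$ on no path.

Finally, for $i=1,\dots,(r-\ell)/2$, join slot $\ell+2i-1$ to slot $\ell+2i$. Give the edge from slot $\ell+2i$ to the core the cost $g(\ell+2i)-g(\ell+2i-2)$. All other costs are $0$. The slots matched into the core are now the first $\ell$ slots and some of the pairs. The cheapest way to use $j$ pairs is to use the first $j$, at cost $g(\ell+2j)-g(\ell)$.
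\end{proof}

\section{Adjacent optima}\label{sec:adj}

We first record two ways of tilting a function $g$ on $\{0,1\}^H$.

To \emph{break ties toward} a point $x$, number the coordinates and add $\sum_i\epsilon^i|z_i-x_i|$ to $g(z)$, for a small $\epsilon>0$. Up to a constant this is a tilt. It preserves all strict inequalities between values of $g$, it makes the finite values distinct, and it puts $x$ first among the points that were tied with $x$.

To \emph{pin} a coordinate to a value, add a large penalty for the other value. This is also a tilt up to a constant. By pinning we can confine the minimizers to any subcube that meets $\dom g$.

\begin{lemma}\label{lem:slices}
Let a subcube be split in two by a coordinate $a$. If $x,y\in\dom g$ are the unique minimizers of $g$ on the two halves, then $x$ and $y$ are adjacent for $g$.
\end{lemma}
\begin{proof}
Add a multiple of $z_a$ that gives $x$ and $y$ the same value. Then pin the coordinates that define the subcube.
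\end{proof}

A \emph{gauge} for a function $f$ is an integer-valued pseudometric $\rho$ on $\dom f$ such that
\begin{equation}\label{eq:gauge}
|x\oplus y|+\rho(x,y)\le 2\qquad\text{whenever $x$ and $y$ are adjacent for $f$.}
\end{equation}
A \emph{class} is a maximal set of points at mutual distance $0$. A function with a gauge is $\Delta$-convex. Conversely, every $\Delta$-convex function has the \emph{parity gauge} $\rho(x,y)=|x\oplus y|\bmod 2$.

Consider a network in which each $f_C$ has a gauge $\rho_C$. For points of $\dom f_\emptyset$ define
\[
\dist_P(x,y)=\bigl|\{a\in x\oplus y: a\text{ is in no pair of }P\}\bigr|+\sum_C\rho_C(x|_C,y|_C).
\]
This is a pseudometric.

\begin{theorem}\label{thm:adj}
If $x$ and $y$ are adjacent for $f_P$, then $\dist_P(x,y)\le2$.
\end{theorem}
\begin{proof}
We use induction on $|P|$. For $P=\emptyset$, the set of minimizers of a tilt is a product over the nodes. If it has exactly two points, they differ at a single node and are adjacent for its function. So \eqref{eq:gauge} applies.

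Let $Q=P\cup\{\{a,b\}\}$, and assume the theorem for $P$. For $i,j\in\{0,1\}$ put
\[
X_{ij}=\{z\in\dom f_P: z_a=i,\ z_b=j\}.
\]
Suppose $x$ and $y$ are adjacent for $f_Q$. Then some tilt $g$ of $f_P$ has $x$ and $y$ as its only minimizers on $X_{00}\cup X_{11}$.

\smallskip
\noindent{\bf Case 1:} \emph{$x_a=y_a$, or $X_{10}=X_{01}=\emptyset$.}
Then $x$ and $y$ are adjacent for $f_P$. In the first situation we pin $a$ and $b$, and in the second $g$ itself shows it. Hence $\dist_Q(x,y)\le\dist_P(x,y)\le2$.

\smallskip
\noindent{\bf Case 2:} \emph{Otherwise.}
By symmetry assume $x\in X_{00}$, $y\in X_{11}$ and $X_{10}\ne\emptyset$. Break ties in $g$. The points $x$ and $y$ remain the unique minimizers on $X_{00}$ and $X_{11}$, and $X_{10}$ now has a unique minimizer $z$. By Lemma~\ref{lem:slices}, $z$ is adjacent for $f_P$ to both $x$ and $y$. So $\dist_P(x,z)\le2$ and $\dist_P(z,y)\le2$.

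The points $x$ and $z$ differ at $a$, which is counted by $\dist_P$ but not by $\dist_Q$. Thus $\dist_Q(x,z)\le1$. In the same way, $z$ and $y$ differ at $b$, so $\dist_Q(z,y)\le1$. The triangle inequality gives $\dist_Q(x,y)\le2$.
\end{proof}

\section{Weighted general factors}\label{sec:gf}

This section defines a gauge on degrees, shows how the optimum moves when one vertex regains its true cost, and then gives the algorithm.

\subsection{Classes of degrees}

Let $\varphi$ be almost convex. Form a graph on $\dom\varphi$ with an edge $\{k,k+1\}$ of length $1$ whenever both ends are in the domain, and an edge $\{k-1,k+1\}$ of length $0$ for each bump $k$. The graph is connected, because consecutive non-bumps differ by at most two. Let $\rho$ be its distance function.

A class of $\rho$ has the form $\{\ell,\ell+2,\dots,r\}$, where $\ell+1,\ell+3,\dots,r-1$ are bumps. A bump of finite cost is a class by itself. If $\ell<r$, every member of the class is next to a bump, so $\varphi$ equals its envelope on the class. Hence $\varphi$, restricted to any one class, satisfies the hypothesis of Lemma~\ref{lem:gadget}. Two classes are \emph{neighbors} if they are at distance $1$.

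For example, the set $\{0,1,3,4\}$ has the classes $\{0\}$, $\{1,3\}$ and $\{4\}$. The classes of a convex function are single points.

\begin{lemma}\label{lem:sym}
The function $f(x)=\varphi(|x|)$ is $\Delta$-convex if and only if $\varphi$ is almost convex. In that case $\rho(|x|,|y|)$ is a gauge for $f$.
\end{lemma}
\begin{proof}
Let $\varphi$ be almost convex, and let $x,y$ be the only minimizers of a tilt $g$ of $f$.

Suppose there are $i\in x-y$ and $j\in y-x$. Then
\[
g(x-i+j)+g(y+i-j)=g(x)+g(y),
\]
so $x-i+j$ is a minimizer and must equal $y$. Thus $|x\oplus y|=2$ and $|x|=|y|$, and \eqref{eq:gauge} holds.

Otherwise we may assume $x\subset y$. Let $p=|x|$ and $q=|y|$, and take any $k$ with $p<k<q$. Every set $z$ with $x\subset z\subset y$ and $|z|=k$ has $g(z)>g(x)=g(y)$. Averaging over these sets gives
\[
\varphi(k)>\frac{q-k}{q-p}\,\varphi(p)+\frac{k-p}{q-p}\,\varphi(q)\ge\psi(k).
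\]
So every such $k$ is a bump. Therefore either $q=p+1$ and $\rho(p,q)\le1$, or $q=p+2$ and $\rho(p,q)=0$. Again \eqref{eq:gauge} holds.

Conversely, suppose $\varphi$ is not almost convex. Then there are non-bumps $p,q\in\dom\varphi$ with $q-p\ge3$ and only bumps between them. Subtract $|x|\,(\varphi(q)-\varphi(p))/(q-p)$ from $f$. Pin $p$ coordinates to $1$, leave $q-p$ coordinates unpinned, and pin the rest to $0$. There are exactly two minimizers, and they differ in $q-p$ coordinates.
\end{proof}

\subsection{Restoring one vertex}

Suppose each vertex $u$ currently has an almost convex cost $g_u$. Let $v$ be a vertex with $g_v=\psi_v$, the envelope of $\varphi_v$. Let $F$ be an optimum factor for these costs, and suppose $k=d(v,F)$ is a bump of $\varphi_v$. The \emph{restored instance} has $\varphi_v$ in place of $\psi_v$.

For $u\ne v$ let $R_u$ be the class of $g_u$ that contains $d(u,F)$. Let $R_v$ be the class of $\varphi_v$ that contains $k-1$ and $k+1$.

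\begin{lemma}\label{lem:phase}
If the restored instance has a factor, it has an optimum factor $F'$ such that $d(u,F')\in R_u$ for all vertices $u$ with at most one exception. The degree of an exceptional vertex $u$ lies in a class that is a neighbor of $R_u$.
\end{lemma}
\begin{proof}
For $t\ge0$ let $\varphi^t$ agree with $\varphi_v$, except that $\varphi^t(k)=\psi_v(k)+t$. Let $I_t$ be the instance in which $v$ has cost $\varphi^t$. Since $\varphi^0\ge\psi_v$ with equality at $k$, the factor $F$ is optimum for $I_0$.

Changing the cost at $k$ affects equally all edge sets with degree $k$ at $v$. So if one of them is optimum for the restored instance, then $F$ is too. In that case $\varphi_v(k)$ is finite, and $F$ satisfies the lemma with $v$ as the exception.

Assume instead that the optimum factors of the restored instance have degree different from $k$ at $v$. Break ties toward $F$. Then $F$ is the unique optimum of $I_0$. Among the factors with degree different from $k$ at $v$ there is a unique cheapest one, $F'$. It is optimum for the restored instance under the original weights.

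Let $t>0$ be the cost of $F'$ minus the cost of $F$ in $I_0$, with ties broken. Then $F$ and $F'$ are the only optimum factors of $I_t$. The function $\varphi^t$ has the same envelope and the same bumps as $\varphi_v$, so it is almost convex. Theorem~\ref{thm:adj} and Lemma~\ref{lem:sym}, applied to $I_t$, give
\[
\sum_{u\in V}\rho_u\bigl(d(u,F),d(u,F')\bigr)\le2,
\]
where $\rho_v$ is the distance defined by $\varphi^t$.

Under $\varphi^t$ the set $\{k\}$ is a class whose only neighbor is $R_v$. The other classes, and the neighbor relation among them, are the same as under $\varphi_v$. Since $d(v,F')\ne k$, the term of $v$ in the sum is $1$ or $2$. If it is $1$, then $d(v,F')\in R_v$, and at most one other vertex has changed class, by moving to a neighbor. If it is $2$, then $d(v,F')$ lies in a neighbor of $R_v$, and no other vertex has changed class.
\end{proof}

\subsection{The algorithm}

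Given classes $R_u$, define the \emph{perturbed factor} $F(u,j)$ to be a cheapest factor that has degree $j$ at $u$ and has its degree in $R_{u'}$ at every other vertex $u'$. It may fail to exist.

\begin{algorithm}[H]
\caption{An optimum factor for almost convex degree costs $\varphi_v$.}\label{alg}
\begin{algorithmic}[1]
\State Set $g_v:=\psi_v$ for every vertex $v$
\State Let $F$ be an optimum factor for the costs $g$; if there is none, return ``no factor''
\While{some $v$ has $g_v(d(v,F))<\varphi_v(d(v,F))$}
\State Define the classes $R_u$ as in Lemma~\ref{lem:phase}, and set $g_v:=\varphi_v$
\State Compute the cost of $F(u,j)$ for every vertex $u$ and every $j\in\dom g_u$
\State Let $F$ be the cheapest of these factors; if there is none, return ``no factor''
\EndWhile
\State Return $F$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For real edge weights and almost convex degree costs, Algorithm~\ref{alg} finds an optimum factor, or shows that there is no factor, in $O(nm^2\log m)$ time.
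\end{theorem}
\begin{proof}
By Lemma~\ref{lem:phase}, $F$ is optimum for the current costs $g$ at each test of the loop condition. We always have $g_v\le\varphi_v$, so an answer of ``no factor'' is correct. When the loop ends, $F$ costs the same under $g$ as under $\varphi$, so it is optimum for $\varphi$. No vertex is chosen twice, so there are at most $n$ iterations.

To execute line 2, let $\psi_v$ have domain $\{\ell_v,\dots,r_v\}$. Add a vertex $s$, and join it to each $v$ by $r_v-\ell_v$ parallel edges. The $i$th of these has weight $\psi_v(r_v-i)-\psi_v(r_v-i+1)$. Require degree exactly $r_v$ at $v$, and allow at $s$ every degree with the parity of $\sum_v r_v$.

The new weights at $v$ are nondecreasing in $i$. So degree $j$ in the original edges is completed at minimum cost $\psi_v(j)-\psi_v(r_v)$. The parity condition at $s$ holds automatically. By Lemma~\ref{lem:gadget} this is a perfect matching problem of size $O(m)$, which $O(m)$ searches solve in $O(m^2\log m)$ time.

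To execute line 5, take for each vertex $u$ the gadget of Lemma~\ref{lem:gadget} for $g_u$ restricted to $R_u$. Join the gadgets as in Section~\ref{sec:match}. The resulting graph has size $O(m)$. Compute a state of maximum cardinality with $O(m)$ searches, and save it.

Now treat each vertex $u$ separately, starting from a copy of the saved state. Delete the slots of $u$. Then insert new slots $1,\dots,d(u)$ one at a time, each joined only to its output in the core, at cost $0$. When $j$ new slots are present, the gadget of $u$ enforces degree exactly $j$. So a minimum cost perfect matching at that moment gives $F(u,j)$, and its cost follows by adding known constants.

By Lemma~\ref{lem:dyn}, vertex $u$ needs $O(d(u))$ searches on a graph of size $O(m)$. Thus one iteration makes $O(m)$ searches and takes $O(m^2\log m)$ time.
\end{proof}

\subsection{Edge capacities}

In the \emph{capacitated} problem, each edge $e$ may be used any number of times up to a capacity $\mu(e)$ written in binary. Each set $B(v)$ is given as a list of arithmetic progressions of difference $1$ or $2$.

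\begin{theorem}\label{thm:cap}
The capacitated weighted general factor problem reduces to $O(n^2)$ minimum weight capacitated perfect $b$-matching problems. Hence it can be solved in strongly polynomial time.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg} on the multigraph with $\mu(e)$ copies of each edge $e$, storing only multiplicities. The class containing a given degree can be found by scanning the list for $B(v)$.

All bumps have infinite cost. So a class $\{\ell,\dots,r\}$ has at most two neighbors, those containing $\ell-1$ and $r+1$. By Lemma~\ref{lem:phase}, an iteration has to optimize over at most $2n+1$ choices of one class per vertex.

For each choice, represent the class $\{\ell,\ell+2,\dots,r\}$ at $u$ by setting $b(u)=r$ and adding a loop at $u$ of weight $0$ and capacity $(r-\ell)/2$. This gives a capacitated perfect $b$-matching problem. Line 2 is also such a problem, because the parallel edges from $v$ to $s$ all have weight $0$ and can be merged. These problems are solvable in strongly polynomial time \cite[Ch.~32]{Sch}.
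\end{proof}

\section{Valued edge CSPs}\label{sec:csp}

Let $\Gamma$ be a finite set of rational cost functions of Boolean variables. In $\mathrm{VCSP}(\Gamma)$ we minimize a rational linear function plus a sum of terms. Each term is a positive rational multiple of a function of $\Gamma$, applied to a tuple of variables. $\mathrm{EdgeVCSP}(\Gamma)$ is the special case in which each variable occurs at most twice in the terms. Its instances are networks, and the linear function supplies the edge weights.

The classification of Cohen, Cooper, Jeavons and Krokhin \cite{CCJK} shows that $\mathrm{VCSP}(\Gamma)$ is either polynomial or NP-hard. Because we allow a linear function, only two of their tractable cases remain. Either all functions of $\Gamma$ are submodular, or all admit the multimorphism $\langle$majority, majority, minority$\rangle$.

\subsection{The algorithm}

\begin{lemma}\label{lem:glue}
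Suppose every $f\in\Gamma$ has a gauge such that the restriction of $f$ to each class has a gadget. Then $\mathrm{EdgeVCSP}(\Gamma)$ is solvable in polynomial time.
\end{lemma}
\begin{proof}
Start with $P=\emptyset$, where we minimize at each node separately. Then add the edges to $P$ one at a time, maintaining a minimizer $x$ of $f_P$.

Let $Q=P\cup\{\{a,b\}\}$. If $x_a=x_b$, then $x$ minimizes $f_Q$. Otherwise assume $x\in X_{10}$, in the notation of Theorem~\ref{thm:adj}. If $f_Q$ has a finite value, one of the sets $X_{00},X_{11}$ contains a minimizer of $f_Q$. Break ties toward $x$, and let $y$ be the unique minimizer on that set. Then $y$ minimizes the original $f_Q$.

By Lemma~\ref{lem:slices}, $x$ and $y$ are adjacent for $f_P$, so $\dist_P(x,y)\le2$. They differ at $a$ or at $b$, which contributes $1$ to this distance. So $y$ lies in the same class as $x$ at all nodes but at most one.

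We try each node and each of its classes, keeping every other node in its current class. Each trial is a perfect matching problem, by Section~\ref{sec:match}. The best result minimizes $f_Q$.
\end{proof}

\begin{lemma}\label{lem:three}
Every $\Delta$-convex function that is symmetric or has arity at most three satisfies the hypothesis of Lemma~\ref{lem:glue}.
\end{lemma}
\begin{proof}
The symmetric case follows from Lemmas~\ref{lem:sym} and~\ref{lem:gadget}.

For arity at most three use the parity gauge, and let $g$ be the restriction of the function to one class. A coordinate of a gadget can be complemented by attaching a new port to the old one with an edge of cost $0$. So we may assume that $g(\emptyset)$ is finite. Every other point of $\dom g$ is then a two-element set. Take the ports as the only vertices, and for each $\{a,b\}\in\dom g$ add the edge $\pi_a\pi_b$ with cost $g(\{a,b\})-g(\emptyset)$.
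\end{proof}

\subsection{The dichotomy}

The next lemma is the valued analog of a theorem of Feder \cite{F}.

\begin{lemma}\label{lem:hard}
If some $f\in\Gamma$ is not $\Delta$-convex, then $\mathrm{VCSP}(\Gamma)$ reduces to $\mathrm{EdgeVCSP}(\Gamma)$ in polynomial time.
\end{lemma}
\begin{proof}
Some tilt $g$ of $f$ has exactly two minimizers $x,y$, and they differ in three coordinates $a,b,c$. The tilt can be taken rational, since it is defined by a rational system of linear equations and strict inequalities. Subtract a constant so that $g(x)=g(y)=0$, and choose $\gamma>0$ no larger than any other value of $g$. Name the three coordinates so that $x_a=x_b$.

Take two nodes with function $g$ and pair their half-edges $c$. This network has cost $0$ when both nodes are at $x$ or both are at $y$, and cost at least $\gamma$ otherwise. In the two solutions of cost $0$, the four copies of $a$ and $b$ are all $0$ or all $1$.

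Given an instance of $\mathrm{VCSP}(\Gamma)$, use a chain of these networks to connect the occurrences of each variable, leaving unused half-edges free. Multiply the chains by a number $K$. Choose $K$ so that $K\gamma$ exceeds $U-L$, where $L$ and $U$ are lower and upper bounds on the finite values of the given objective that remain valid when each occurrence is treated as a separate variable.

A solution in which all chains cost $0$ is an assignment for the given instance, with the same cost, and every assignment arises in this way. Any other solution costs more than $U$. So the new optimum determines the old one.
\end{proof}

\begin{theorem}\label{thm:dich}
Suppose every function of $\Gamma$ is symmetric or has arity at most three. Then $\mathrm{EdgeVCSP}(\Gamma)$ is solvable in polynomial time if

{\rm(i)} every function of $\Gamma$ is $\Delta$-convex, or

{\rm(ii)} $\Gamma$ is in one of the two tractable cases of $\mathrm{VCSP}(\Gamma)$.

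\noindent Otherwise it is NP-hard. For a symmetric function, being $\Delta$-convex is the same as being almost convex in the number of ones.
\end{theorem}
\begin{proof}
Case (i) follows from Lemmas~\ref{lem:glue} and~\ref{lem:three}. Case (ii) holds because $\mathrm{EdgeVCSP}(\Gamma)$ is a special case of $\mathrm{VCSP}(\Gamma)$. If neither holds, then $\mathrm{VCSP}(\Gamma)$ is NP-hard by \cite{CCJK}, and Lemma~\ref{lem:hard} applies. The last assertion is Lemma~\ref{lem:sym}.
\end{proof}

\section{Conclusions and open problems}\label{sec:end}

Weighted general factors can be found in strongly polynomial time, and almost convexity determines which degree costs can be added to them. Three questions remain.

$\bullet$ Theorem~\ref{thm:adj} and Lemma~\ref{lem:hard} hold for arbitrary cost functions, but our algorithms need a gadget for each class. We have not classified nonsymmetric functions of arity four or more. Is $\mathrm{EdgeVCSP}(\Gamma)$ polynomial for every $\Delta$-convex $\Gamma$?

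$\bullet$ For $f$-factors, one dual solution gives the weights of the lower unit perturbations at all vertices \cite{G12,GS}. Our perturbations can move a degree by three or more. Can all their weights be found with fewer than $\Theta(m)$ searches?

$\bullet$ Can the $n$ iterations be combined, so that a weighted general factor costs no more than a polylogarithmic number of weighted $f$-factors?

\begin{thebibliography}{99}\small
\bibitem{AK} E.~Anshelevich and A.~Karagiozova. Terminal backup, 3D matching, and covering cubic graphs. \emph{SIAM J. Comput.}, 40:678--708, 2011.
\bibitem{BGW} A.~V. Borovik, I.~M. Gelfand, and N.~White. \emph{Coxeter Matroids}. Birkh\"auser, 2003.
\bibitem{BC} A.~Bouchet and W.~H. Cunningham. Delta-matroids, jump systems, and bisubmodular polyhedra. \emph{SIAM J. Discrete Math.}, 8:17--32, 1995.
\bibitem{CCLV} N.~Cheung, T.~Chin, G.~Liu, and C.~Vinzant. Valuated delta matroids and principal minors of Hermitian matrices. Preprint, 2025.
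\bibitem{CCJK} D.~A. Cohen, M.~C. Cooper, P.~G. Jeavons, and A.~A. Krokhin. The complexity of soft constraint satisfaction. \emph{Artificial Intelligence}, 170:983--1016, 2006.
\bibitem{C} G.~Cornu\'ejols. General factors of graphs. \emph{J. Combin. Theory Ser. B}, 45:185--198, 1988.
\bibitem{DK} E.~Dahlhaus and M.~Karpinski. Perfect matching for regular graphs is $AC^0$-hard for the general matching problem. \emph{J. Comput. Syst. Sci.}, 44:94--102, 1992.
\bibitem{DP} S.~Dudycz and K.~Paluch. Optimal general matchings. In \emph{Proc. WG}, 2018. Weighted version in arXiv:1706.07418.
\bibitem{E} J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{J. Res. Nat. Bur. Standards}, 69B:125--130, 1965.
\bibitem{F} T.~Feder. Fanout limitations on constraint systems. \emph{Theoret. Comput. Sci.}, 255:281--293, 2001.
\bibitem{FT} A.~Frank and \'E.~Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7:49--65, 1987.
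\bibitem{GG} O.~Gabber and Z.~Galil. Explicit constructions of linear-sized superconcentrators. \emph{J. Comput. Syst. Sci.}, 22:407--420, 1981.
\bibitem{G12} H.~N. Gabow. A combinatoric interpretation of dual variables for weighted matching and $f$-factors. \emph{Theoret. Comput. Sci.}, 454:136--163, 2012.
\bibitem{G18} H.~N. Gabow. Data structures for weighted matching and extensions to $b$-matching and $f$-factors. \emph{ACM Trans. Algorithms}, 14(3), 2018.
\bibitem{GS} H.~N. Gabow and P.~Sankowski. Algebraic algorithms for $b$-matching, shortest undirected paths, and $f$-factors. arXiv:1304.6740, 2013.
\bibitem{KKR} A.~Kazda, V.~Kolmogorov, and M.~Rol\'inek. Even delta-matroids and the complexity of planar Boolean CSPs. \emph{ACM Trans. Algorithms}, 15(2), 2018.
\bibitem{K} Y.~Kobayashi. Optimal general factor problem and jump system intersection. In \emph{Proc. IPCO}, 2023.
\bibitem{L} L.~Lov\'asz. The factorization of graphs II. \emph{Acta Math. Acad. Sci. Hungar.}, 23:223--246, 1972.
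\bibitem{Sch} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{SZ} S.~Shao and S.~\v{Z}ivn\'y. A strongly polynomial-time algorithm for weighted general factors with three feasible degrees. In \emph{Proc. ISAAC}, 2023. Full version in arXiv:2301.11761.
\bibitem{Sz} J.~Szab\'o. Good characterizations for some degree constrained subgraphs. \emph{J. Combin. Theory Ser. B}, 99:436--446, 2009.
\end{thebibliography}
\end{document}
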